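\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PI}{PI}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

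\title{Dynamical degrees of irreducible correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynamical degrees $\Theta_0,\ldots,\Theta_N$ of a rational map are
log-concave because the graph of each iterate is irreducible. We study
irreducible correspondences, with no assumption on their iterates. We show that
their dynamical degrees are always log-concave in dimension $N\le3$, and need
not even be unimodal in any dimension $N\ge4$. In all dimensions we prove that
$\Theta_k/\Theta_{k-1}\le(N/k)\,\Theta_1/\Theta_0$, with a constant that is
optimal when $k$ divides $N$. In dimension four we determine the possible
sequences up to bounded factors. We also prove log-concavity for the Hurwitz
correspondence of every post-critically finite branched covering that has at
most six post-critical points, or two critical points, or only periodic critical
points.
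\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

Let $X$ be a smooth projective variety of dimension $N$. An \emph{irreducible
correspondence} on $X$ is an irreducible variety $\Gamma$ with two dominant,
generically finite maps $\pi_1,\pi_2:\Gamma\to X$. We think of it as the
multi-valued map $\pi_2\circ\pi_1^{-1}$. Examples include:
\begin{enumerate}[label=(\Roman*)]
\item the graph of a dominant rational self-map of $X$;
\item the Hurwitz correspondence $\cH_\phi$ that Koch \cite{Koch} attaches to a
post-critically finite branched covering $\phi:S^2\to S^2$, whenever it is
dominant. It acts on the moduli space $\cM_{0,\bP}$, where $\bP$ is the
post-critical set of $\phi$.
\end{enumerate}
The growth of the iterates $\Gamma^n$ is measured by the \emph{dynamical
degrees} $\Theta_0,\ldots,\Theta_N$ of Dinh and Sibony \cite{DinhSibony}.

For a rational map, the basic structural fact about these numbers is
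log-concavity: $\Theta_k^2\ge\Theta_{k-1}\Theta_{k+1}$. Truong
\cite[Theorem 1.1]{Truong} extended it to correspondences with infinitely many
irreducible iterates. He also showed that it fails for reducible
correspondences, and Luo and Vergamini \cite{LuoVergamini} gave reducible
examples that are not unimodal. Irreducible correspondences fall between these
results, since their iterates can break into many components. The proof of
log-concavity rests on the Hodge index theorem, which fails for reducible
varieties.

Ramadas \cite{Ramadas} met this difficulty for Hurwitz correspondences. By
estimating each component of each iterate, she proved that
$\Theta_{k-1}/\Theta_k\ge\PI(\phi)\ge1$, where $\PI(\phi)$ is the polynomiality
index of $\phi$. Her argument bounds each ratio from below, but does not compare
one ratio with another.

We show that irreducibility of $\Gamma$ alone ties the ratios together.

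\medskip
\noindent\textsc{Theorem \ref{thm:Main}.} \textit{Let $\Gamma$ be an irreducible
correspondence in dimension $N\ge2$, and let $1\le k\le N$. Then:}
\begin{enumerate}
\item $\Theta_k^N\ge\Theta_0^{N-k}\Theta_N^k$. \textit{If equality holds for
$k=1$, it holds for all $k$.}
\item $\Theta_{N-1}/\Theta_0\le(\Theta_1/\Theta_0)^{N-1}$.
\item $\displaystyle\frac{\Theta_k}{\Theta_{k-1}}\le\frac
Nk\cdot\frac{\Theta_1}{\Theta_0}$ \ \textit{and} \
$\displaystyle\frac{\Theta_k}{\Theta_0}\le\Big(\frac
Nk\Big)^{k-1}\Big(\frac{\Theta_1}{\Theta_0}\Big)^k$.
\item $\Theta_k^{N-1}\ge N^{1-k}\,\Theta_1^{N-k}\Theta_N^{k-1}$.
\end{enumerate}
\medskip

The constants do not depend on the degrees of $\pi_1$ and $\pi_2$, nor on how
the iterates decompose. Both constants in (3) are optimal whenever $k$ divides
$N$ (Proposition \ref{prop:Sharp}). Exchanging $\pi_1$ and $\pi_2$ reverses the
sequence $(\Theta_k)$, so each inequality has a mirror image.

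\subsection{Implications for log-concavity}

Part (1) for $N=2$, and part (2) with its mirror image for $N=3$, give:

\begin{cor}\label{cor:Three}
The dynamical degrees of an irreducible correspondence in dimension at most
three are log-concave.
\end{cor}

Conversely, every log-concave sequence of positive rational numbers occurs up to
a common factor (Section \ref{sec:Corr}). The bound on the dimension is sharp.

\medskip
\noindent\textsc{Theorem \ref{thm:Failure}.} \textit{Let $N\ge4$. For each
$1\le k\le N-1$, some irreducible correspondence on $\PP^N$ has
$\Theta_k^2<\Theta_{k-1}\Theta_{k+1}$. There are irreducible correspondences in
dimension $N$ with $\Theta_1>\Theta_2<\Theta_3$. They can be taken on $\PP^N$,
or with both $\pi_1$ and $\pi_2$ finite and \'etale.}
\medskip

In dimension four, Theorem \ref{thm:Main} gives all the constraints up to
bounded factors. Set
\[\nu_k:=\Theta_k\big/\big(\Theta_0^{1-k/N}\Theta_N^{k/N}\big).\]

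\medskip
\noindent\textsc{Theorem \ref{thm:Four}.} \textit{An irreducible correspondence
in dimension four satisfies}
\[\tfrac12\nu_2\le\nu_i^2\le4\nu_2^3\qquad(i=1,3).\]
\textit{Conversely, let $\rho,t_1,t_2,t_3$ be positive rational numbers with
$t_2\le t_i^2\le t_2^3$ for $i=1,3$. Then some irreducible correspondence on
$\PP^4$ has $\Theta_4/\Theta_0=\rho^4$, $\nu_2=t_2$, and $t_i/2\le\nu_i\le t_i$
for $i=1,3$.}

\subsection{Implications for Hurwitz correspondences}

Theorem \ref{thm:Main} applies to every dominant $\cH_\phi$, with
$N=\abs{\bP}-3$. Together with Ramadas's theorem it gives
\[\max\Big\{\PI(\phi),\ \frac kN\cdot\frac{\Theta_0}{\Theta_1}\Big\}\le
\frac{\Theta_{k-1}}{\Theta_k}\le\frac{N}{N-k+1}\cdot\frac{\Theta_{N-1}}{\Theta_N}.\]
For several classes of branched coverings we obtain exact log-concavity. Two of
them allow any number of post-critical points.

\medskip
\noindent\textsc{Theorem \ref{thm:Hurwitz}.} \textit{Suppose $\cH_\phi$ is
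dominant. Its dynamical degrees are log-concave in each of the following cases:}
\begin{enumerate}[label=(\alph*)]
\item $\abs{\bP}\le6$;
\item \textit{$\phi$ has exactly two critical points, for example $\phi$ is
quadratic;}
\item \textit{every critical point of $\phi$ is periodic.}
\end{enumerate}
\medskip

We do not settle whether log-concavity holds for every $\cH_\phi$. By Theorem
\ref{thm:Failure}, a proof would have to use more than irreducibility. We also
do not determine the possible sequences when $N\ge5$.

\subsection{Methods and earlier work}

We write the branches of $\Gamma^n$ as random words $g_1\theta\cdots g_n\theta$.
Here $\theta$ is a fixed automorphism of the algebraic closure of $\C(X)$, and
the $g_i$ are independent random elements of the absolute Galois group.
Irreducibility means that a single $\theta$ suffices. We then replace a random
Galois conjugate of a nef class by the average of its conjugates, one letter at
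a time, and bound the cost of doing so.

The link between correspondences and automorphism groups of algebraically closed
fields appears in work of Rovinsky \cite{Rovinsky}. Divisor classes on all
models at once are used to study dynamical degrees of maps in \cite{DangFavre}.
Lemma \ref{lem:MA} is Siu's inequality when $k=1$, and its proof follows the
Monge--Amp\`ere method of Popovici \cite{Popovici} and Lehmann and Xiao
\cite{LehmannXiao}. Our examples are finite quotients of monomial
correspondences, which were studied by Dang and Ramadas \cite{DangRamadas}, and
of their elliptic analogues. Lemma \ref{lem:Sum} is a version of
\cite[Lemma 3.3]{ALOV}. Case (c) of Theorem \ref{thm:Hurwitz} relies on a
theorem of Speyer \cite{Speyer}.

\subsection{Organization}
Section \ref{sec:Background} collects definitions and the results that we quote.
We prove Theorem \ref{thm:Main} in Section \ref{sec:Main}, construct the
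examples in Section \ref{sec:Examples}, and treat Hurwitz correspondences in
Section \ref{sec:Hurwitz}.

\subsection{Conventions}
We work over $\C$. Divisor classes are real numerical classes, and $D\le D'$
means that $D'-D$ is pseudoeffective. Suppose $Z$ is a variety of pure
dimension, carrying classes pulled back from projective varieties. Then $\int_Z$
denotes their intersection number on any compactification to which the maps
extend and in which $Z$ is dense. Since $\pi_1$ is taken, we write $\Pi(Z)$ for
the fundamental group.

\section{Background}\label{sec:Background}

\subsection{Correspondences and dynamical degrees}\label{sec:Corr}
Let $(\Gamma,\pi_1,\pi_2)$ be an irreducible correspondence on $X$. The iterate
$\Gamma^n$ is the union of those components of
\[\{(\gamma_1,\ldots,\gamma_n):\pi_2(\gamma_i)=\pi_1(\gamma_{i+1})\text{ for }1\le i<n\}\]
that dominate $X$ under $p_0:=\pi_1(\gamma_1)$. It has further maps
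$p_l:=\pi_2(\gamma_l)$ to $X$, for $1\le l\le n$. For $H$ ample on $X$, set
\[\deg_k(\Gamma^n):=\int_{\Gamma^n}(p_0^*H)^{N-k}(p_n^*H)^k,\qquad
\Theta_k:=\lim_{n\to\infty}\deg_k(\Gamma^n)^{1/n}.\]
The limit exists, is independent of $H$, and is a birational invariant
\cite{DinhSibony,Truong}. We have $\Theta_0=\deg\pi_1$ and $\Theta_N=\deg\pi_2$.
Intersection numbers of nef classes are monotone for $\le$, and a big class lies
between two positive multiples of any ample class. So $H$ may be any big and nef
class.

Let $\Gamma'$ be an irreducible correspondence on $X'$. Expanding the powers of
a sum of ample classes pulled back from $X$ and $X'$ gives
\begin{equation}\label{eq:Product}
\Theta_k(\Gamma\times\Gamma')=\max_{i+j=k}\Theta_i(\Gamma)\Theta_j(\Gamma').
\end{equation}
For example, take the product of the correspondences
$(\PP^1,x\mapsto x^{b_i},x\mapsto x^{a_i})$, where
$a_1/b_1\ge\cdots\ge a_N/b_N$. It has $\Theta_k/\Theta_{k-1}=a_k/b_k$. This
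proves the converse stated after Corollary \ref{cor:Three}.

\subsection{Inequalities for nef classes}\label{sec:Nef}
Let $Y$ be an irreducible projective variety of dimension $N\ge2$. We use the
following forms of the Hodge index theorem \cite[Section 1.6]{Lazarsfeld}.
\begin{itemize}
\item If $D_1,\ldots,D_{N-2}$ are nef, the form
$(D,D')\mapsto(D\cdot D'\cdot D_1\cdots D_{N-2})$ has at most one positive
eigenvalue.
\item If $A$ and $B$ are big and nef, the sequence
$k\mapsto(A^{N-k}\cdot B^k)$ is positive and log-concave.
\item If $A,B_1,\ldots,B_k$ are nef, then
$(A^{N-k}\cdot B_1\cdots B_k)\ge\prod_i(A^{N-k}\cdot B_i^k)^{1/k}$. Hence
\begin{equation}\label{eq:Concave}
B\mapsto(A^{N-k}\cdot B^k)^{1/k}\quad\text{is concave on the nef cone.}
\end{equation}
\end{itemize}
For the equality case of Theorem \ref{thm:Main} we need the Diskant inequality
of Boucksom, Favre and Jonsson \cite[Theorem F]{BFJ}. Let $D$ and $B$ be big and
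nef, and let $s$ be the largest number with $sB\le D$. Then
\begin{equation}\label{eq:Diskant}
(D^{N-1}\cdot B)^{\frac N{N-1}}-(D^N)(B^N)^{\frac1{N-1}}\ge
\Big((D^{N-1}\cdot B)^{\frac1{N-1}}-s\,(B^N)^{\frac1{N-1}}\Big)^N.
\end{equation}

\subsection{Hurwitz correspondences}\label{sec:HurwitzBackground}
Let $\phi$ have degree $d$ and finite post-critical set $\bP$, with
$\abs{\bP}\ge3$. Consider triples $(f,x,y)$, up to changes of coordinates in
source and target, such that:
\begin{itemize}
\item $f:\PP^1\to\PP^1$ has degree $d$, and $x$ and $y$ are injections of $\bP$
into its source and target;
\item $f(x_p)=y_{\phi(p)}$, and the local degree of $f$ at $x_p$ is that of
$\phi$ at $p$;
\item the branching of $f$ over $y_p$ is that of $\phi$ over $p$.
\end{itemize}
These form a smooth variety, and $\cH_\phi$ is the connected component
consisting of maps of the topological type of $\phi$. The maps $\pi_1$ and
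$\pi_2$ to $\cM_{0,\bP}$ record $y$ and $x$ respectively. The first is a finite
covering. We call $\cH_\phi$ \emph{dominant} if the second is dominant.

Let $\Mbar_{0,\bP}$ be the compactification by stable curves. By the theory of
admissible covers \cite{HarrisMumford}, $\pi_2$ extends to a morphism to
$\Mbar_{0,\bP}$ from the normalization of $\Mbar_{0,\bP}$ in the covering
$\pi_1$. See \cite[Section 2]{Ramadas} for details.

\section{Main Theorem}\label{sec:Main}

\begin{thm}\label{thm:Main}
Let $\Gamma$ be an irreducible correspondence on a variety $X$ of dimension
$N\ge2$, and let $1\le k\le N$. Then:
\begin{enumerate}
\item $\Theta_k^N\ge\Theta_0^{N-k}\Theta_N^k$. If equality holds for $k=1$, it
holds for all $k$.
\item $\Theta_{N-1}/\Theta_0\le(\Theta_1/\Theta_0)^{N-1}$.
\item $\Theta_k/\Theta_{k-1}\le(N/k)\,\Theta_1/\Theta_0$ and
$\Theta_k/\Theta_0\le(N/k)^{k-1}(\Theta_1/\Theta_0)^k$.
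\item $\Theta_k^{N-1}\ge N^{1-k}\,\Theta_1^{N-k}\Theta_N^{k-1}$.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section.

\subsection{Iterates as random words}
Put $K=\C(X)$, fix an algebraic closure $\ol K$, and give $G=\Gal(\ol K/K)$ its
Haar probability measure. A \emph{model} is a smooth irreducible projective
variety $Y$ of dimension $N$ with a $\C$-embedding $\C(Y)\hookrightarrow\ol K$.
Any two models are dominated by a third, through generically finite morphisms
compatible with the embeddings. Form the direct limit, under pullback, of the
spaces of divisor classes on all models. Pullback preserves and reflects
nefness, bigness and pseudoeffectivity. Let $\cN$ be the convex cone of big and
nef classes in the limit.

For classes defined on a model $Y$ with $K\subseteq\C(Y)$, set
\[\ip{D_1\cdots D_N}:=\frac{(D_1\cdots D_N)_Y}{[\C(Y):K]}.\]
This is independent of $Y$, and it satisfies the inequalities of Section
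\ref{sec:Nef}.

The group $\Aut(\ol K/\C)$ acts on models by changing the embedding. So it acts
linearly on classes, preserving $\cN$ and the order $\le$. The subgroup $G$
preserves $\ip{\ }$, and every class has an open stabilizer in $G$. Thus each
$B\in\cN$ has a $G$-invariant average
\[\ol B:=\E_g[gB]\in\cN,\]
which is a finite convex combination of conjugates of $B$. The number
$\ip{gB\cdot\ol B^{N-1}}$ does not depend on $g$, so it equals its own average:
\begin{equation}\label{eq:Trace}
\ip{gB\cdot\ol B^{N-1}}=\ip{\ol B^N}\qquad\text{for all }g\in G.
\end{equation}

Since $\Gamma$ is irreducible, $\C(\Gamma)$ is a field. Embed it in $\ol K$ so
that $\pi_1^*$ is the inclusion of $K$. The field $\ol K$ is algebraic over
$\pi_2^*K$, so $\pi_2^*:K\to\ol K$ extends to an automorphism
$\theta\in\Aut(\ol K/\C)$. Put $\delta=\Theta_N/\Theta_0$. Let $g_1,g_2,\ldots$
be independent random elements of $G$, and put
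\[w_n:=g_1\theta g_2\theta\cdots g_n\theta,\qquad w_0:=1.\]
Fix an ample class $H$ on $X$.

\begin{lem}\label{lem:Words}
We have $\ip{\theta D_1\cdots\theta D_N}=\delta\ip{D_1\cdots D_N}$ for all
classes $D_i$, and
\[\deg_k(\Gamma^n)=\Theta_0^n\;\E\ip{H^{N-k}\cdot(w_nH)^k}.\]
\end{lem}
\begin{proof}
Define the $D_i$ on a model whose function field $F$ contains $K$ and
$\theta^{-1}\C(\Gamma)$. Then
\[[\theta F:K]=[\theta F:\C(\Gamma)]\,\Theta_0,\qquad
[F:K]=[\theta F:\theta K]=[\theta F:\C(\Gamma)]\,\Theta_N.\]
This gives the first formula.

A $\ol K$-point of the generic fiber of $p_0:\Gamma^n\to X$ is a sequence of
embeddings $\iota_1,\ldots,\iota_n:\C(\Gamma)\to\ol K$ such that $\iota_1|_K$ is
the inclusion and $\iota_{j+1}|_K=\iota_j\circ\theta|_K$. There are $\Theta_0^n$
such points, and $\iota_j=w_{j-1}g_j|_{\C(\Gamma)}$ defines one of them. Given
$g_1,\ldots,g_{j-1}$, this $\iota_j$ is uniformly distributed among the
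$\Theta_0$ extensions of $w_{j-1}|_K$ to $\C(\Gamma)$. So the random point is
uniformly distributed.

Suppose the point lies on the component $J$ of $\Gamma^n$. It makes a smooth
projective variety birational to $J$ into a model. On this model $p_0^*H$
represents $H$, and $p_n^*H$ represents $w_nH$. Hence
\[\ip{H^{N-k}\cdot(w_nH)^k}=\frac1{\deg(p_0|_J)}\int_J(p_0^*H)^{N-k}(p_n^*H)^k.\]
Exactly $\deg(p_0|_J)$ of the points lie on $J$. Summing over all points gives
the second formula.
\end{proof}

\subsection{Comparing a class with its average}

\begin{lem}\label{lem:MA}
For $A,B,D\in\cN$ and $1\le k\le N$,
\[\ip{A^{N-k}\cdot B^k}\le
\left(\frac Nk\cdot\frac{\ip{B\cdot D^{N-1}}}{\ip{D^N}}\right)^k\ip{A^{N-k}\cdot D^k}.\]
\end{lem}
\begin{proof}
Work on a model $Y$ carrying all three classes. By continuity we may assume that
they are ample. Choose K\"ahler forms $\alpha\in A$ and $\beta\in B$, and let
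$\mu$ be the probability measure proportional to $\alpha^{N-k}\wedge\beta^k$. By
Yau's theorem \cite{Yau}, there is a K\"ahler form $\omega\in D$ with $\omega^N$
proportional to $\mu$. Let $\tau=N\beta\wedge\omega^{N-1}/\omega^N$ be the trace
of $\beta$ with respect to $\omega$. Then
\[\int\tau\,d\mu=N\ip{B\cdot D^{N-1}}/\ip{D^N}.\]

At a point of $Y$, write $\omega=\sum\omega_j$ and
$\beta=\sum\lambda_j\omega_j$, where $\omega_j=i\,dz_j\wedge d\bar z_j$ and
$\lambda_j>0$. By the inequality of arithmetic and geometric means,
$\prod_{j\in I}\lambda_j\le(\tau/k)^k$ for every set $I$ of $k$ indices. Each
form $\alpha^{N-k}\wedge\bigwedge_{j\in I}\omega_j$ is positive, so
\[\alpha^{N-k}\wedge\beta^k\le(\tau/k)^k\,\alpha^{N-k}\wedge\omega^k.\]
By Jensen's inequality,
\[\frac{\ip{A^{N-k}\cdot D^k}}{\ip{A^{N-k}\cdot B^k}}\ge
\int\Big(\frac k\tau\Big)^kd\mu\ge\Big(\frac k{\int\tau\,d\mu}\Big)^k.\qedhere\]
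\end{proof}

\begin{lem}\label{lem:OneStep}
Let $A,B\in\cN$ and $1\le k\le N$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\ip{A^{N-k}\cdot(gB)^k}\le(N/k)^k\ip{A^{N-k}\cdot\ol B^k}$ for all
$g\in G$;
\item $\E_g\ip{A^{N-k}\cdot(gB)^k}\le(N/k)^{k-1}\ip{A^{N-k}\cdot\ol B^k}$;
\item $\E_g\ip{A\cdot(gB)^{N-1}}\le\ip{A\cdot\ol B^{N-1}}$;
\item $\varepsilon:=\log(\ip{\ol B^N}/\ip{B^N})$ is non-negative, and
$gB\le(1+N\varepsilon^{1/N})\ol B$ for all $g\in G$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Apply Lemma \ref{lem:MA} to $A$, $gB$ and $D=\ol B$, and use
\eqref{eq:Trace}.

(b) Put $y(g)=\ip{A^{N-k}\cdot(gB)^k}^{1/k}$ and
$y_0=\ip{A^{N-k}\cdot\ol B^k}^{1/k}$. Then $y\le(N/k)y_0$ by (a), and
$\E y\le y_0$ by \eqref{eq:Concave}. Hence $\E[y^k]\le(N/k)^{k-1}y_0^k$.

(c) Here $A$ occurs linearly. Since $\ip{\ }$ and $\ol B$ are $G$-invariant,
\[\E_g\ip{A\cdot(gB)^{N-1}}=\ip{\ol A\cdot B^{N-1}}\qquad\text{and}\qquad
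\ip{A\cdot\ol B^{N-1}}=\ip{\ol A\cdot\ol B^{N-1}}.\]
The function $D\mapsto\ip{\ol A\cdot D^{N-1}}^{1/(N-1)}$ on $\cN$ is concave by
\eqref{eq:Concave}, and it is $G$-invariant. So its value at $\ol B$ is at least
its value at $B$.

(d) The function $D\mapsto\ip{D^N}^{1/N}$ is also concave and $G$-invariant, so
$\varepsilon\ge0$. Put $v=e^{-\varepsilon/(N-1)}$ and $z=(1-v)^{1/N}$, so that
$z<1$ and $z\le\varepsilon^{1/N}$. Let $s$ be the largest number with
$s\,gB\le\ol B$. By \eqref{eq:Trace}, inequality \eqref{eq:Diskant} for $\ol B$
and $gB$ reads $1-v\ge(1-sv)^N$. Therefore $sv\ge1-z$, and
\[\frac1s\le\frac v{1-z}=\frac{1-z^N}{1-z}\le1+Nz.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}
Define $L:\cN\to\cN$ by $LB=\ol{\theta B}$. By independence, $\E[w_nB]=L^nB$.
Define random variables and numbers
\[x_{n,k}:=\frac{\ip{H^{N-k}\cdot(w_nH)^k}}{\ip{H^N}},\qquad
m_n:=\E x_{n,1}=\frac{\ip{H^{N-1}\cdot L^nH}}{\ip{H^N}}.\]
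For each value of $w_n$, the sequence $k\mapsto x_{n,k}$ is log-concave. By
Lemma \ref{lem:Words},
\begin{equation}\label{eq:Limit}
x_{n,0}=1,\qquad x_{n,N}=\delta^n,\qquad
\lim_{n\to\infty}(\E x_{n,k})^{1/n}=\Theta_k/\Theta_0.
\end{equation}
Log-concavity for the pair $H$, $L^nH$ gives
\begin{equation}\label{eq:Mean}
\ip{H^{N-k}\cdot(L^nH)^k}\le m_n^k\ip{H^N}.
\end{equation}

\begin{lem}\label{lem:ManySteps}
For all $n\ge1$ and $1\le k\le N$,
\[x_{n,k}\le(N/k)^{kn}m_n^k,\qquad \E x_{n,k}\le(N/k)^{(k-1)n}m_n^k,\qquad
\E x_{n,N-1}\le m_n^{N-1}.\]
\end{lem}
\begin{proof}
Suppose that $\E_g\ip{A^{N-k}\cdot(gB)^k}\le c\,\ip{A^{N-k}\cdot\ol B^k}$ for
all $A,B\in\cN$. Fix $g_1,\ldots,g_{n-1}$, and apply this inequality to
$w_{n-1}^{-1}H$ and $\theta B$. Since $w_{n-1}$ multiplies all intersection
numbers by $\delta^{n-1}$, we obtain
\[\E_{g_n}\ip{H^{N-k}\cdot(w_nB)^k}\le c\,\ip{H^{N-k}\cdot(w_{n-1}LB)^k}.\]
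Induction on $n$ gives
$\E\ip{H^{N-k}\cdot(w_nB)^k}\le c^n\ip{H^{N-k}\cdot(L^nB)^k}$ for all $B\in\cN$.
Taking $B=H$ and using \eqref{eq:Mean}, we get $\E x_{n,k}\le c^nm_n^k$.

The second and third claims now follow from Lemma \ref{lem:OneStep}(b) and (c).
The first follows in the same way from (a), with suprema in place of
expectations.
\end{proof}

We now prove the four parts. In each one, the last step is to take $n$th roots
and apply \eqref{eq:Limit}.

Part (2) and the second inequality of (3) come directly from Lemma
\ref{lem:ManySteps}. For the first inequality of (3), log-concavity and Lemma
\ref{lem:ManySteps} give
\[x_{n,k}/x_{n,k-1}\le x_{n,k}^{1/k}\le(N/k)^nm_n.\]
Thus $\E x_{n,k}\le(N/k)^nm_n\,\E x_{n,k-1}$.

For (4), put $u=(k-1)/(N-1)$. Log-concavity and the bound $x_{n,1}\le N^nm_n$
give
\[x_{n,k}\ge x_{n,1}^{1-u}\delta^{nu}\ge x_{n,1}(N^nm_n)^{-u}\delta^{nu}.\]
Thus $\E x_{n,k}\ge N^{-nu}m_n^{1-u}\delta^{nu}$.

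The inequality in (1) holds because $x_{n,k}\ge\delta^{nk/N}$ by log-concavity.
Suppose it is an equality for $k=1$, so that $m_n=e^{o(n)}\delta^{n/N}$. Put
\[\varepsilon_i=\log\frac{\ip{(L^iH)^N}}{\delta\ip{(L^{i-1}H)^N}},\qquad
c_i=1+N\varepsilon_i^{1/N}.\]
By Lemma \ref{lem:OneStep}(d), we have $\varepsilon_i\ge0$ and
$g\theta L^{i-1}H\le c_iL^iH$ for all $g\in G$. Applying this for
$i=1,\ldots,n$ in turn gives $w_nH\le c_1\cdots c_n\,L^nH$.

By \eqref{eq:Mean} with $k=N$,
\[\varepsilon_1+\cdots+\varepsilon_n\le N\log m_n-n\log\delta=o(n).\]
By concavity of the $N$th root, $\sum_{i\le n}\varepsilon_i^{1/N}=o(n)$ as well.
So $c_1\cdots c_n=e^{o(n)}$, and
\[x_{n,k}\le x_{n,1}^k\le(c_1\cdots c_n\,m_n)^k=e^{o(n)}\delta^{nk/N}.\]
This gives equality for every $k$.\qed

\section{Sharpness, and dimension four}\label{sec:Examples}

Let $C$ be $\PP^1$ or an elliptic curve, and let $Y=C^N$. Let $h_i$ be the class
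of a fiber of the $i$th projection. The square-free monomials of degree $k$ in
the $h_i$ form a basis of a subspace $R_k\subseteq H^{2k}(Y,\R)$. Suppose we are
given:
\begin{itemize}
\item a finite group $S$ of automorphisms of $Y$ that permutes the $h_i$, with
quotient map $q:Y\to Y/S$;
\item a finite self-map $\Sigma$ of $Y$ with $\Sigma^*h_i=sh_i$ for all $i$;
\item a finite self-map $\Phi$ of $Y$ such that $\Phi^*$ permutes the rays
$\R_{>0}h_i$.
\end{itemize}
Then $\Gamma=(Y,q\circ\Sigma,q\circ\Phi)$ defines an irreducible correspondence
on any smooth projective variety birational to $Y/S$. Replacing $\Gamma$ by its
image in $(Y/S)^2$ would divide all the $\Theta_k$ by the same integer, so it
would affect none of the statements below.

\begin{lem}\label{lem:Quotient}
$\Theta_k(\Gamma)$ is $s^{N-k}$ times the spectral radius of
$T=\sum_{\sigma\in S}\sigma^*\Phi^*$ on the space of invariants $R_k^S$.
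\end{lem}
\begin{proof}
The class $h=\sum h_i$ is the pullback of an ample class on $Y/S$. This becomes
big and nef on a resolution, so we may use it to compute $\Theta_k$.

Over a dense open set, $Y\times_{Y/S}Y$ is the disjoint union of the graphs of
the elements of $S$. So $\Gamma^n$ is birational to a disjoint union, indexed by
$S^{n-1}$, of iterated fiber products over $Y$ of the maps $\Sigma$ and
$\sigma\circ\Phi$. These maps are finite and flat, so pushforward commutes with
base change. Also $\Sigma_*$ acts on $R_k$ by $s^{N-k}$, because $\Sigma^*$ acts
by $s^k$ and $\deg\Sigma=s^N$. Hence
\[\deg_k(\Gamma^n)=\frac{s^{n(N-k)}}{\abs S}\int_Yh^{N-k}\cdot T^n(h^k).\]
In the basis of orbit sums, $T$ has non-negative entries, while $h^k$ and the
functional $\int_Yh^{N-k}\cdot(\ )$ have positive entries. So the growth rate of
the integral is the spectral radius of $T$.
\end{proof}

\begin{prop}\label{prop:Sharp}
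If $k$ divides $N$, neither constant in Theorem \ref{thm:Main}(3) can be
lowered.
\end{prop}
\begin{proof}
For $k=1$ both inequalities are equalities, so let $k\ge2$ and $N=kr$. Arrange
the coordinates of $(\PP^1)^N$ in $k$ rows and $r$ columns. Let $S=\Z/r$ rotate
the columns, and let $\Sigma$ be the identity. Let $\Phi$ raise the entries of
the first column to the power $t$ and fix the others.

Consider a monomial with $e_l$ variables in column $l$. Its orbit sum is an
eigenvector of $T$ with eigenvalue $t^{e_1}+\cdots+t^{e_r}$. In degree $j\le k$,
this is largest when all the variables lie in one column. So
\begin{equation}\label{eq:Sharp}
\Theta_j=t^j+r-1\qquad(0\le j\le k).
\end{equation}
As $t\to\infty$, we have $\Theta_k\Theta_0/(\Theta_{k-1}\Theta_1)\to r$ and
$\Theta_k\Theta_0^{k-1}/\Theta_1^k\to r^{k-1}$.
\end{proof}

Now take $N=4$ and $C=\PP^1$. Let $S$ be generated by
$\sigma(x,y,z,w)=(y,x,w,z)$. The quotient is rational, since its function field
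is generated by $x+y$, $xy$, $z+w$ and $(z-w)/(x-y)$. For positive integers
$s,a,b,c,d$, put
\[\Sigma(x,y,z,w)=(x^s,y^s,z^s,w^s),\qquad\Phi(x,y,z,w)=(x^a,y^b,w^c,z^d).\]
Thus $\Phi^*$ sends $h_1,h_2,h_3,h_4$ to $ah_1,bh_2,ch_4,dh_3$. The operator
$T=(1+\sigma^*)\Phi^*$ acts as follows.
\begin{itemize}
\item It multiplies $h_1+h_2$ by $a+b$, and $h_3+h_4$ by $c+d$.
\item It multiplies $h_1h_2$ by $2ab$, and $h_3h_4$ by $2cd$. For
$u=h_1h_3+h_2h_4$ and $v=h_1h_4+h_2h_3$, we have $Tu=(ac+bd)v$ and
$Tv=(ad+bc)u$.
\item It multiplies $h_1h_2(h_3+h_4)$ by $ab(c+d)$, and $(h_1+h_2)h_3h_4$ by
$cd(a+b)$.
\end{itemize}
Lemma \ref{lem:Quotient} gives an irreducible correspondence on $\PP^4$ with
\begin{equation}\label{eq:Four}
\begin{aligned}
\Theta_0&=2s^4,\\
\Theta_1&=s^3\max\{a+b,\ c+d\},\\
\Theta_2&=s^2\max\big\{2ab,\ 2cd,\ \sqrt{(ac+bd)(ad+bc)}\big\},\\
\Theta_3&=s\max\{ab(c+d),\ cd(a+b)\},\\
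\Theta_4&=2abcd.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:Failure}
Let $N\ge4$. For each $1\le k\le N-1$, some irreducible correspondence on
$\PP^N$ has $\Theta_k^2<\Theta_{k-1}\Theta_{k+1}$. There are irreducible
correspondences in dimension $N$ with $\Theta_1>\Theta_2<\Theta_3$. They can be
taken on $\PP^N$, or with both $\pi_1$ and $\pi_2$ finite and \'etale.
\end{thm}
\begin{proof}
First let $N=4$. With $(s,a,b,c,d)=(25,729,9,81,1)$, formula \eqref{eq:Four}
gives
\begin{equation}\label{eq:Example}
(\Theta_0,\ldots,\Theta_4)=(781250,\ 11531250,\ 8201250,\ 13450050,\ 1062882).
\end{equation}
So $\Theta_1>\Theta_2<\Theta_3$, and log-concavity fails at index $2$. The
example \eqref{eq:Sharp} with two rows, two columns and $t=2$ lives on the same
rational quotient. It begins $2,3,5$, so log-concavity fails at index $1$. Its
transpose fails at index $3$.

For the \'etale example, let $C$ be an elliptic curve and let $\eta\in C$ have
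order two. Put
\[\sigma(x,y,z,w)=(y+\eta,x,w,z),\qquad\Phi(x,y,z,w)=(27x,3y,9w,z),\]
and let $\Sigma$ be multiplication by $5$. The map $\sigma$ has no fixed point,
and $\sigma^2$ is a translation of order two. So $\sigma$ generates a group $S$
of order four acting freely. Hence $Y/S$ is smooth and both projections are
\'etale. Multiplication by $m$ on $C$ has degree $m^2$, so $\sigma$, $\Sigma$
and $\Phi$ act on the $h_i$ exactly as in the first example. The dynamical
degrees are therefore twice those in \eqref{eq:Example}.

Now let $N>4$ and $0\le j\le N-4$, and let $\Gamma$ be one of the examples
above. Take its product with $j$ correspondences on $C$ having
$\Theta_1/\Theta_0=m$, and with $N-4-j$ having $\Theta_1/\Theta_0=1/m$. Use
power maps or isogenies for these. For large $m$, formula \eqref{eq:Product}
shows that the dynamical degrees of the product with indices $j,\ldots,j+4$ are
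proportional to those of $\Gamma$. This gives all the claims.
\end{proof}

\begin{thm}\label{thm:Four}
An irreducible correspondence in dimension four satisfies
$\frac12\nu_2\le\nu_i^2\le4\nu_2^3$ for $i=1,3$. Conversely, let
$\rho,t_1,t_2,t_3$ be positive rational numbers with $t_2\le t_i^2\le t_2^3$ for
$i=1,3$. Then some irreducible correspondence on $\PP^4$ has
$\Theta_4/\Theta_0=\rho^4$, $\nu_2=t_2$, and $t_i/2\le\nu_i\le t_i$ for $i=1,3$.
\end{thm}
\begin{proof}
The inequalities for $i=1$ are parts (3) and (4) of Theorem \ref{thm:Main} with
$k=2$. Those for $i=3$ are their mirror images.

For the converse, put
\[(a_0,b_0,c_0,d_0)=(t_1,\ t_2/t_1,\ t_3/t_2,\ 1/t_3),\qquad
(a,b,c,d)=s\rho\,(a_0,b_0,c_0,d_0),\]
where $s$ clears all denominators. Then $a_0b_0c_0d_0=1$, so
$\Theta_4/\Theta_0=\rho^4$ in \eqref{eq:Four}.

The hypotheses give $t_2\ge1$, $t_3\le t_2^{3/2}\le t_1t_2$ and
$t_1\le t_2^{3/2}\le t_2t_3$. Together with $t_2\le t_1^2$ and $t_2\le t_3^2$,
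this shows that $a_0$ is the largest of the four numbers and $d_0$ is the
smallest. Hence
\[\nu_1=\tfrac12\max\{a_0+b_0,\ c_0+d_0\}\in[t_1/2,t_1],\qquad
\nu_3=\tfrac12\max\{c_0^{-1}+d_0^{-1},\ a_0^{-1}+b_0^{-1}\}\in[t_3/2,t_3].\]
Finally, $a_0b_0=t_2\ge c_0d_0$, and
\[(a_0c_0+b_0d_0)(a_0d_0+b_0c_0)=c_0d_0(a_0^2+b_0^2)+a_0b_0(c_0^2+d_0^2)
\le\frac{2(t_1^2+t_3^2)}{t_2}\le4t_2^2.\]
So $\nu_2=t_2$.
\end{proof}

\section{An application to Hurwitz correspondences}\label{sec:Hurwitz}

\begin{thm}\label{thm:Hurwitz}
Suppose $\cH_\phi$ is dominant. Its dynamical degrees are log-concave if
\textup{(a)} $\abs{\bP}\le6$, or \textup{(b)} $\phi$ has exactly two critical
points, or \textup{(c)} every critical point of $\phi$ is periodic.
\end{thm}

Case (a) is Corollary \ref{cor:Three}. From now on assume $\abs{\bP}\ge7$, and
write $\Gamma=\cH_\phi$, $\cM=\cM_{0,\bP}$ and $\Mbar=\Mbar_{0,\bP}$. Let
\[\Lambda:=(\pi_2)_*\Pi(\Gamma)\subseteq\Pi(\cM).\]
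For $\bQ\subseteq\bP$ with $\abs{\bQ}=4$, let
$\lambda:\Mbar\to\Mbar_{0,\bQ}=\PP^1$ be the forgetful map, and let
$U=\cM_{0,\bQ}$. The restriction $\cM\to U$ is a fibration with connected
fibers. Let $\Delta_{\bQ}$ be the kernel of the surjection $\Pi(\cM)\to\Pi(U)$.
Cases (b) and (c) will follow from a criterion that allows the iterates to be
reducible.

\begin{prop}\label{prop:Criterion}
Suppose $\Delta_{\bQ}\subseteq\Lambda$ for some $\bQ$. Then
$k\mapsto\deg_k(\Gamma^n)$ is log-concave for every $n$, and hence so is
$k\mapsto\Theta_k$.
\end{prop}

We need two lemmas.

\begin{lem}\label{lem:Sum}
Let $q_1,\ldots,q_r$ be symmetric bilinear forms on a finite-dimensional real
vector space, each with at most one positive eigenvalue. Suppose there is a
vector $F$ such that $q_j(F,F)=0$ for all $j$, and the functionals
$q_j(F,\cdot)$ are non-zero and proportional. Then $\sum q_j$ has at most one
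positive eigenvalue.
\end{lem}
\begin{proof}
It suffices to show that each $q_j$ is negative semidefinite on the common
kernel of these functionals, which is a hyperplane. Suppose that $D$ lies in the
kernel and $q_j(D,D)>0$. Then $q_j$ is negative semidefinite on $D^\perp$. The
isotropic vector $F\in D^\perp$ is therefore orthogonal to all of $D^\perp$, as
well as to $D$. So $q_j(F,\cdot)=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:Fiber}
The map $\lambda$ is smooth over $U$. For $u\in U$, every algebraic cohomology
class on $\lambda^{-1}(u)$ is the restriction of a class on $\Mbar$.
\end{lem}
\begin{proof}
Stratify $\Mbar$ by dual trees. Each open stratum is a product of spaces
$\cM_{0,m}$. If it meets $\lambda^{-1}(U)$, then on it $\lambda$ is a forgetful
map $\cM_{0,m}\to\cM_{0,4}$ from one factor. So $\lambda$ is a submersion on the
stratum, and its fiber there is a Zariski open subset of an affine space. By
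excision, the Chow groups of $\lambda^{-1}(u)$ are generated by the closures of
these fibers. They are the transverse intersections of $\lambda^{-1}(u)$ with
the closed strata of $\Mbar$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Criterion}]
Fix $n$ and $1\le k\le N-1$. Each $\Gamma^j$ is a finite covering of $\cM$
through $p_0$. We set $\Gamma^0=\cM$. On a compactification of $\Gamma^n$, put
\[A=p_0^*H,\qquad B=p_n^*H,\qquad
F_l=(\lambda\circ p_l)^*\mathcal O(1)\quad(1\le l\le n),\]
where $H$ is ample on $\Mbar$. For $0\le l\le n$ and a connected component $J$
of $\Gamma^{n-l}$, let
\[Z(J):=\Gamma^l\times_{\cM}J.\]
This is a union of components of $\Gamma^n$. On the vector space with formal
basis $A,B,F_1,\ldots,F_n$, define
\[q_J(D,D'):=\int_{Z(J)}D\cdot D'\cdot A^{N-k-1}\cdot B^{k-1}.\]

We claim that $q_J$ has at most one positive eigenvalue. For $l=n$ we have
$Z(J)=\Gamma^n$. The claim then gives $q_J(A,B)^2\ge q_J(A,A)\,q_J(B,B)$, which
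is the required inequality.

We prove the claim by induction on $l$. For $l=0$ the variety $Z(J)=J$ is
irreducible, and the Hodge index theorem applies. Let $l\ge1$. Then
$q_J=\sum_{J'}q_{J'}$, where $J'$ runs over the components of
$\Gamma\times_{\cM}J$, and the claim holds for each $q_{J'}$. We apply Lemma
\ref{lem:Sum} with $F=F_l$. We have $F_l^2=0$. Also $q_{J'}(F_l,A)>0$, because
$A$ and $B$ are big and nef on a general fiber of $\lambda\circ p_l$. It remains
to show that the functionals $q_{J'}(F_l,\cdot)$ are proportional.

\smallskip
\noindent\emph{Step 1: the components $J'$.}
The covering $J\to\cM$ corresponds to a transitive $\Pi(\cM)$-set $\Omega$. Let
$C\to U$ be the connected covering corresponding to $\Omega/\Delta_{\bQ}$. Then
$J\to\cM$ factors through $\cM\times_UC$. Since $\Delta_{\bQ}\subseteq\Lambda$,
the $\Lambda$-orbits on $\Omega$ are the preimages of the $\Lambda$-orbits on
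$\Omega/\Delta_{\bQ}$. So each $J'$ has the form
\[J'=V\times_{(\cM\times_UC)}J\]
for a component $V$ of $\Gamma\times_UC$. Let $e(J')$ be the degree of the
covering $V\to\Gamma$. Then $W=\Gamma^{l-1}\times_{\cM}V$ is a covering of
$\Gamma^l$ of constant degree $e(J')$, and $Z(J')=W\times_{(\cM\times_UC)}J$.

\smallskip
\noindent\emph{Step 2: pushing forward from $J$.}
Let $\ol J$ be the normalization of $\Mbar$ in $J$. The boundary of $\Mbar$ has
normal crossings, so $\ol J$ has quotient singularities and is Cohen--Macaulay.
By Section \ref{sec:HurwitzBackground}, the classes $B,F_{l+1},\ldots,F_n$ come
from Cartier classes on $\ol J$.

Put $\widetilde{\cM}=\lambda^{-1}(U)\times_UC$. It is smooth and proper over
$C$. The part $\ol J_U$ of $\ol J$ above $U$ has a finite flat map $r$ to
$\widetilde{\cM}$. Let $\eta$ be a monomial in $B,F_{l+1},\ldots,F_n$. By Lemma
\ref{lem:Fiber}, there is a class $\gamma_\eta\in H^*(\Mbar,\R)$ whose pullback
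to $\widetilde{\cM}$ agrees with $r_*\eta$ on one fiber over $C$. Since $C$ is
connected, they agree on every fiber. Note that $\gamma_\eta$ does not depend on
$J'$.

\smallskip
\noindent\emph{Step 3: intersecting with $F_l$.}
Let $\xi$ be a monomial in $A,F_1,\ldots,F_l$ such that $\xi\eta$ has degree
$N-1$. Take a general $u\in U$. Let $\ol W_u$ be a smooth compactification of
the fiber of $\lambda\circ p_l:W\to U$ over $u$, to which the maps
$p_0,\ldots,p_l$ extend. The scheme $\ol W_u\times_{\widetilde{\cM}}\ol J_U$ is
finite and flat over $\ol W_u$. So the fiber of $Z(J')$ over $u$ is dense in it.
By base change for $r$ and Step 2,
\[\int_{Z(J')}F_l\cdot\xi\cdot\eta=\int_{\ol W_u}\xi\cdot p_l^*\gamma_\eta
=e(J')\int_{\Gamma^l}F_l\cdot\xi\cdot p_l^*\gamma_\eta.\]
The last integral does not depend on $J'$. Hence neither does
$q_{J'}(F_l,\cdot)/e(J')$, and the induction is complete.
\end{proof}

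\begin{proof}[Proof of Theorem \ref{thm:Hurwitz}(b)]
For $p\in\bP$, let $n_p=\abs{\phi^{-1}(p)\cap\bP}$. Then $\sum_p(n_p-1)=0$, and
$n_p=0$ is possible only at the two critical values. So at most two points have
$n_p\ge2$. Let $\bY$ consist of these points and the critical values, so that
$\abs{\bY}\le4$.

The map $\phi$ restricts to a bijection from $\bP\smallsetminus\phi^{-1}(\bY)$
to $\bP\smallsetminus\bY$. Hence $\bP\cap\phi^{-1}(\bY)$ has at most four
elements. Choose a set $\bQ\subseteq\bP$ of four elements containing it.

Take $(f,x,y)\in\Gamma$. Keep $f$ fixed, along with the points $x_p$ for
$p\in\bQ$ and the points $y_p$ for $p\in\bY\cup\phi(\bQ)$. Move the points $x_p$
with $p\notin\bQ$ freely, and put $y_{\phi(p)}=f(x_p)$. This gives a point of
$\Gamma$ as long as the marked points in the target stay distinct. So $\pi_2$
has a section over a dense Zariski open subset of a fiber of $\cM\to U$. The
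fundamental group of this open set surjects onto that of the fiber, whose image
in $\Pi(\cM)$ is $\Delta_{\bQ}$. Thus $\Delta_{\bQ}\subseteq\Lambda$, and
Proposition \ref{prop:Criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hurwitz}(c)]
In this case $\phi$ permutes $\bP$, and $\bP$ contains all the critical points.
So the local degrees $e_p$ satisfy $\sum_{p\in\bP}(e_p-1)=2d-2$. This is the
dimension of the Grassmannian of pencils of binary forms of degree $d$.

Given $x\in\cM$, consider the pencils that contain, for each $p$, a non-zero
form vanishing to order at least $e_p$ at $x_p$. This is a Schubert problem for
osculating flags. By Speyer \cite[Theorems 1.1 and 1.4]{Speyer}, its solution
schemes extend to a finite flat family $\cS\to\Mbar$ whose fibers over
$\Mbar(\R)$ are reduced. Every boundary divisor of $\Mbar$ has real points. So
$\cS\to\Mbar$ is \'etale over the generic point of each boundary divisor.

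Sending $(f,x,y)$ to $x$ and the pencil of $f$ defines a morphism $\Gamma\to\cS$
that lifts $\pi_2$. It is injective: the pencil determines $f$ up to a change of
coordinate on the target, and $f$ and $x$ determine $y$ because $\phi(\bP)=\bP$.
So $\Gamma$ is birational to a component of $\cS$. Therefore the field extension
given by $\pi_2$ is unramified along each boundary divisor.

Since $\pi_2$ is dominant, $\Lambda$ has finite index, and $\pi_2$ factors
through the corresponding finite covering $\cM'\to\cM$. This covering is then
also unramified along each boundary divisor. By purity of the branch locus, it
extends to an \'etale covering of $\Mbar$. Since $\Mbar$ is simply connected,
the covering is trivial. Thus $\Lambda=\Pi(\cM)$, and Proposition
\ref{prop:Criterion} applies.
\end{proof}

\end{document}
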